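\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{itheo}{Theorem}[section]
\newtheorem{ipr}[itheo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{irema}[itheo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\chow{\mathrm{Chow}}
\newcommand\dm{\mathrm{DM}}
\newcommand\ch{\operatorname{CH}}
\newcommand\cwh{\operatorname{CWH}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{Gr}^W}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\lef{\mathbb{L}}
\newcommand\ca{\mathcal{A}}
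\newcommand\cb{\mathcal{B}}
\newcommand\cv{\mathcal{V}}
\newcommand\hc{h_{\mathrm{c}}}

\begin{document}

\title{Detecting effectivity and weights of motives via Chow-weight homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Sosnilo proved that Chow-weight homology detects the effectivity of a geometric Voevodsky motive and bounds its weights from below. We give a short proof of their theorem in its original generality: the base field is any perfect field, and the coefficient ring is any commutative ring in which its exponential characteristic is invertible. We apply the classical decomposition of the diagonal to the last differential of the weight complex, take a cone, and conclude by induction. The Verdier quotients and the weight lifting theorem of the original proof are not needed.

The same induction gives the ``staircase'' form of the theorem, together with its dimension bounds. We also recover the application to Chow groups and cohomology with compact support of arbitrary varieties.
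\end{abstract}

\tableofcontents

\section*{Introduction}

A \emph{decomposition of the diagonal} is obtained by restricting a correspondence to the generic point of its source, using an assumption on Chow groups there, and spreading the result out. The method goes back to \cite{blo} and \cite{bls}. We begin with its formulation for pure motives.

Let $k$ be a perfect field of exponential characteristic $p$, and let $R$ be a commutative unital $\z[1/p]$-algebra. Denote by $\chow$ the category of effective homological Chow motives over $k$ with coefficients in $R$, and by $-\tw{c}$ the tensor product with the $c$th power of the Lefschetz motive. A \emph{function field} is a finitely generated extension of $k$.

\begin{ipr}\label{pintro}
Let $d:P'\to P$ be a morphism in $\chow$ that is surjective on $\ch_j$ over all function fields, for $0\le j<c$. Then there is $s:P\to P'$ such that $\id_P-ds$ factors through an object of $\chow\tw{c}$.
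\end{ipr}

In \cite{bs} Bondarko and Sosnilo found a mixed counterpart of such statements. It concerns Voevodsky's category $\dm=DM^{\mathrm{eff}}_{gm}(k,R)$ with its Chow weight structure $w$. Each object $M$ of $\dm$ has a \emph{weight complex} $(M^i)$ of Chow motives. For a field $K/k$, the \emph{Chow-weight homology} group $\cwh^i_j(M_K)$ is the homology in degree $i$ of the complex $\ch_j(M^*_K)$. The purpose of this paper is to give a simpler proof of their main result.

\begin{itheo}[{\cite[Theorem 3.2.1]{bs}}]\label{tmain}
Let $M$ be an object of $\dm$, $c>0$ and $n\in\z$. Below $K$ runs through all function fields.

1. $M$ belongs to $\dm\tw{c}$ if and only if $\cwh^i_j(M_K)=0$ for all $i\in\z$, $0\le j<c$ and $K$.

2. One has $\cwh^i_j(M_K)=0$ for all $i>n$, $0\le j<c$ and $K$ if and only if there is a distinguished triangle $A\tw{c}\to M\to N\to A\tw{c}[1]$ with $A\in\dm_{w\le -n-1}$ and $N\in\dm_{w\ge -n}$.

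3. $M$ belongs to $\dm_{w\ge -n}$ if and only if $\cwh^i_j(M_K)=0$ for all $i>n$, $j\ge 0$ and $K$.
\end{itheo}

We show that this theorem is a formal consequence of Proposition \ref{pintro} (in which $c=+\infty$ is allowed). Suppose that the weights of $M$ are non-negative, so that its weight complex ends with $d:M^{-1}\to M^0$. The vanishing of $\cwh^0_j$ for $j<c$ is then exactly the assumption of the proposition. The proposition yields a morphism $B\to M$, with $B\in\chow\tw{c}$, whose cone has positive weights. This cone satisfies the same vanishing conditions as $M$, so the argument can be repeated. We carry out this induction for an arbitrary ``staircase'' of vanishing conditions, and so obtain the more general Theorem 3.3.3 of \cite{bs} as well.

\begin{irema}\label{rintro}
1. Let us compare the two proofs. The one in \cite{bs} takes place in the Verdier quotients $\dm/\dm\tw{j+1}$. It endows them with weight structures, and computes certain morphism groups in them by means of Gysin triangles and weight spectral sequences (Propositions 1.3.2, 2.2.5 and 3.1.2 of ibid.). To return to $\dm$ it invokes the weight lifting theorem, which is the subject of the separate paper \cite{bslift}. The extension to motivic complexes in \cite{bk20} works with these quotients too.

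None of these tools is used below. We need only two facts about $\dm$: the existence of the Chow weight structure, without which the theorem cannot be stated, and the cancellation theorem. Proposition \ref{pintro} is proved directly with cycles. Its proof uses Gabber's alterations, which already underlie the Chow weight structure in positive characteristic.

2. The geometric part of the argument is not new. For $R=\q$, versions of Proposition \ref{pintro} can be found in \cite{gg} and \cite[\S3]{via}, and the iteration over $j$ is that of \cite{par} and \cite{lat98}. Gabber's theorem was used to factor correspondences through Lefschetz twists by Kahn and Sujatha \cite[\S2]{ks}. For $P'=0$ and $p=1$ a direct integral proof is given in \cite[\S5]{vis}. In the stated generality the proposition is contained in \cite[Corollary 3.3.7]{bs}, where it is deduced from the mixed theorem; we reverse this deduction.

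3. The idea of starting from the lowest weight and factoring $M^0\to M$ through $\chow\tw{c}$ is taken from \cite[Proposition 3.1.2(5)]{bs}. Our observation is that this factorization is itself a weight decomposition in $\dm$ (Lemma \ref{lchange}), and that its third vertex inherits the assumptions on $M$. This is what makes the quotients unnecessary.
\end{irema}

The paper is arranged as follows.

In \S\ref{sw} we recall weight structures and prove a lemma on changing weight decompositions.

In \S\ref{sc} we prove Proposition \ref{pintro}, with a bound on dimensions.

In \S\ref{sm} we prove Theorem \ref{tmain}; the proof is complete at the end of \S\ref{ssind}. We then deduce all parts of \cite[Theorem 3.3.3]{bs}.

In \S\ref{sv} we re-prove the theorem on arbitrary varieties that is stated in the introduction of \cite{bs}.

\section*{List of notation}

\begin{itemize}
\item The operation $*$, the classes $\cu_{w\le l}$, $\cu_{w\ge l}$, $\cu_{w=l}$, $\cu_{[m,m']}$, towers and weight complexes are introduced in \S\ref{ssw}.
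\item The motives $h(X)$, the classes $d_{\le r}\chow$ and the map $\rho$ are introduced in \S\ref{ssc}.
\item Staircases and the classes $\cv$ and $\cb_l$ are defined in \S\ref{ssind}.
\item All classes of objects are closed under isomorphisms. We write $[0,+\infty]$ for $\z_{\ge0}\cup\{+\infty\}$, and the twist of any class by $\tw{+\infty}$ is $\{0\}$.
\end{itemize}

\section{Some reminders on weight structures}\label{sw}

In \S\ref{ssw} we list the definitions and general facts that we use. In \S\ref{sschange} we prove the categorical half of our argument.

\subsection{Extensions, weights and weight complexes}\label{ssw}

Let $\cu$ be a triangulated category. For classes of objects $\ca$ and $\ca'$, the class $\ca*\ca'$ consists of all $M$ that fit into a distinguished triangle $A\to M\to A'\to A[1]$ with $A\in\ca$ and $A'\in\ca'$. A class $\ca$ is \emph{extension-closed} if it contains $0$ and $\ca*\ca$.

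The operation $*$ is associative \cite[Lemme 1.3.10]{bbd}. The relation $M\in\ca_m*\dots*\ca_{m'}$ means that there is a sequence
\begin{equation}\label{efil}
0=F_{m-1}\to F_m\to\dots\to F_{m'}=M,\qquad \operatorname{Cone}(F_{l-1}\to F_l)\in\ca_l .
\end{equation}
In this case $F_l\in\ca_m*\dots*\ca_l$, and the cone of $F_l\to M$ lies in $\ca_{l+1}*\dots*\ca_{m'}$ by the octahedral axiom. We put $F_l=0$ for $l<m$ and $F_l=M$ for $l>m'$.

\begin{defi}
A \emph{weight structure} on $\cu$ is given by two classes $\cu_{w\le0}$ and $\cu_{w\ge0}$ that are closed under retracts. Their shifts $\cu_{w\le l}=\cu_{w\le0}[l]$ and $\cu_{w\ge l}=\cu_{w\ge0}[l]$ must satisfy
\[
\cu_{w\le0}\subset\cu_{w\le1},\qquad \cu_{w\ge1}\subset\cu_{w\ge0},\qquad \Hom(\cu_{w\le0},\cu_{w\ge1})=0,
\]
and every object must lie in $\cu_{w\le0}*\cu_{w\ge1}$.

We put $\cu_{[m,m']}=\cu_{w\ge m}\cap\cu_{w\le m'}$ and $\cu_{w=l}=\cu_{[l,l]}$. The \emph{heart} is the full subcategory $\cu_{w=0}$. The weight structure is \emph{bounded} if every object lies in some $\cu_{[m,m']}$.
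\end{defi}

\begin{pr}\label{pw}
Let $w$ be a weight structure on $\cu$.

1. $\cu_{w\ge1}$ is the class of all $N$ with $\Hom(\cu_{w\le0},N)=0$, and dually for $\cu_{w\le0}$. Hence all the classes above are extension-closed.

2. For an object $M$ choose triangles $w_{\le l}M\to M\to w_{\ge l+1}M$, $l\in\z$, with outer terms in $\cu_{w\le l}$ and $\cu_{w\ge l+1}$. Then there are unique morphisms $w_{\le l-1}M\to w_{\le l}M$ over $M$, and they fit into distinguished triangles
\[
w_{\le l-1}M\to w_{\le l}M\to M^{-l}[l]\to (w_{\le l-1}M)[1],\qquad M^{-l}\in\cu_{w=0}.
\]
These data are called a (weight Postnikov) \emph{tower} of $M$. The composites $M^{-l}\to(w_{\le l-1}M)[1-l]\to M^{1-l}$ make $(M^i)$ a complex, called a \emph{weight complex} of $M$.

3. Let $G$ be an additive functor from the heart to abelian groups. Then $M\mapsto H^0(G(M^*))$ is a homological functor that does not depend on the choice of towers. Its value on $M[i]$ is $H^i(G(M^*))$.

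4. Let $\ca$ be a full additive subcategory of the heart that is closed under retracts. Then $w$ restricts to the thick subcategory generated by $\ca$, and the heart of the restriction is $\ca$.
\end{pr}
\begin{proof}
For assertions 1 and 2 see \cite[\S\S1.3, 1.5, 2.2]{bon10}, where weights have the opposite sign. Assertion 3 is \cite[Theorem 2.1.2]{bon21}. For assertion 4, which we use only for dimension bounds, see \cite[\S2.1]{bskar}.
\end{proof}

For $M\in\cu_{[m,m']}$ one can take $w_{\le l}M=0$ for $l<m$ and $w_{\le l}M=M$ for $l\ge m'$. Thus
\begin{equation}\label{ebound}
\cu_{[m,m']}=\cu_{w=m}*\dots*\cu_{w=m'}.
\end{equation}
Conversely, any sequence (\ref{efil}) with $\ca_l\subset\cu_{w=l}$ for all $l$ is a tower.

\subsection{On changing a weight decomposition}\label{sschange}

Let $M\in\cu_{w\ge0}$, and choose a tower with $w_{\le l}M=0$ for $l<0$. Then $M^i=0$ for $i>0$, and $M^0=w_{\le0}M$. The \emph{last differential} $d$ of the weight complex fits into a distinguished triangle
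\begin{equation}\label{elast}
M^{-1}\xrightarrow{\ d\ }M^0\to w_{\le1}M\to M^{-1}[1].
\end{equation}

\begin{lem}\label{lchange}
Suppose that $\id_{M^0}-ds$ factors through $B\in\cu_{w=0}$ for some $s:M^0\to M^{-1}$. Then there is a distinguished triangle $B\to M\to M'\to B[1]$ with $M'\in\cu_{w\ge1}$.
\end{lem}
\begin{proof}
Write $\id_{M^0}=ds+vu$ with $u:M^0\to B$ and $v:B\to M^0$. The structure morphism $g:M^0\to M$ factors through $w_{\le1}M$, so $gd=0$ by (\ref{elast}). Hence $g=(gv)u$. Let $M'$ be a cone of $gv:B\to M$.

For $N\in\cu_{w\le0}$ consider the exact sequence
\[
\Hom(N,B)\to\Hom(N,M)\to\Hom(N,M')\to\Hom(N,B[1])=0.
\]
Since $\Hom(N,w_{\ge1}M)=0$, every morphism $N\to M$ factors through $g$, and therefore through $gv$. So the first arrow is onto, and $\Hom(N,M')=0$. By Proposition \ref{pw}(1), $M'\in\cu_{w\ge1}$.
\end{proof}

\section{On Chow motives and the decomposition of the diagonal}\label{sc}

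This section is the geometric half of the argument, and involves no triangulated categories. In \S\ref{ssc} we fix notation. In \S\ref{ssdd} we prove Proposition \ref{pintro}.

\subsection{Some notation and basics on correspondences}\label{ssc}

A variety is a reduced separated $k$-scheme of finite type. Chow groups have coefficients in $R$ unless another ring is indicated. We write $h(X)$ for the motive of a smooth projective variety $X$, and $\lef$ for the Lefschetz motive. If $X$ is of pure dimension $n$, then
\[
\Hom(h(X)\tw{j},h(Y)\tw{l})=\ch_{n+j-l}(X\times Y).
\]
For $P\in\chow$ and a field $K/k$ put $\ch_j(P_K)=\Hom(\lef_K^{\otimes j},P_K)$. This group is zero if $P\in\chow\tw{c}$ and $j<c$.

Let $d_{\le r}\chow$ be the class of retracts of the $h(X)$ with $\dim X\le r$; it is $\{0\}$ for $r<0$. As $\lef^{\otimes l}$ is a retract of $h(\mathbb{P}^l)$, we have
\begin{equation}\label{enest}
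(d_{\le r-c'}\chow)\tw{c'}\subset(d_{\le r-c}\chow)\tw{c}\qquad\text{for }c'\ge c\ge0.
\end{equation}
These classes, as well as $\chow\tw{c}$, are closed under finite sums and retracts, because $\chow$ is idempotent complete and the twist is fully faithful.

Let $X$ be smooth, projective and connected. Restriction to the generic point of $X$ gives a homomorphism
\[
\rho:\Hom(h(X)\tw{j},P)\to\ch_j(P_{k(X)}),
\]
natural in $P\in\chow$. It is onto, since a cycle on a generic fibre can be replaced by its closure. For $P=h(Y)$ its kernel is generated by the classes of the integral closed $W\subset X\times Y$ that do not dominate $X$. This follows from the localization sequence \cite[Proposition 1.8]{ful} by passing to the limit over the open subsets of $X$.

Finally we recall Gabber's theorem \cite[Theorem 2.1]{it}. \emph{For an integral projective variety $Z$ and a prime $\ell\ne p$ there is a surjective generically finite morphism $T\to Z$ of degree prime to $\ell$, with $T$ smooth, projective and connected.}

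\subsection{Splitting a morphism up to twisted motives}\label{ssdd}

\begin{lem}\label{lcycle}
Let $X$ and $Y$ be smooth and projective, with $X$ connected of dimension $n$, and let $j\ge0$. Let $W\subset X\times Y$ be integral and closed of dimension $n+j$, and let its image $Z\subset X$ have codimension $e$. Then $[W]:h(X)\tw{j}\to h(Y)$ is a sum of morphisms each of which factors through some $h(T)\tw{j+e}$, with $T$ connected of dimension $n-e$.
\end{lem}
\begin{proof}
Let $\pi:T\to Z\subset X$ be as in Gabber's theorem, of degree $\delta$ over $Z$. The generic fibre of $W\to Z$ is a cycle on $Y_{k(Z)}$. Pull it back to $Y_{k(T)}$, and let $W'$ be the closure of the result in $T\times Y$. Then $(\pi\times\id)_*W'=\delta W$. Indeed, all components of both sides dominate $Z$, and over the generic point of $Z$ this is the degree formula for the finite flat morphism $Y_{k(T)}\to Y_{k(Z)}$.

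By \cite[Proposition 16.1.1]{ful}, this equality says that $\delta[W]$ is the composite
\[
h(X)\tw{j}\xrightarrow{\ {}^t\Gamma_\pi\ }h(T)\tw{j+e}\xrightarrow{\ [W']\ }h(Y),
\]
where ${}^t\Gamma_\pi$ is the transposed graph of $\pi$. As $\ell$ varies, the degrees $\delta$ generate the unit ideal of $\z[1/p]$. So $[W]$ is an $R$-linear combination of these composites.
\end{proof}

\begin{pr}\label{pdd}
Let $c\in[0,+\infty]$, and let $d:P'\to P$ be a morphism in $\chow$ with $P\in d_{\le r}\chow$. Suppose that $\ch_j(P'_K)\to\ch_j(P_K)$ is onto for all $0\le j<c$ and all function fields $K$. Then there is $s:P\to P'$ such that $\id_P-ds$ factors through an object of $(d_{\le r-c}\chow)\tw{c}$.
\end{pr}
\begin{proof}
Call a morphism $f$ with target $P$ \emph{good} if $f-ds$ factors through an object of $(d_{\le r-c}\chow)\tw{c}$ for some $s$. Good morphisms are closed under sums and under precomposition with arbitrary morphisms. We must show that $\id_P$ is good. Write $P$ as a retract of $h(Y)$ with $\dim Y\le r$. It is enough to prove the following claim, and to apply it with $j=0$ to the components of $Y$.

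\emph{Every $f:h(X)\tw{j}\to P$ with $X$ connected, $j\ge0$ and $\dim X+j\le r$ is good.}

We use induction on $\dim X$. If $j\ge c$, then $f$ is good by (\ref{enest}). Let $j<c$. By the assumption for $K=k(X)$ and the surjectivity of $\rho$, there is $s:h(X)\tw{j}\to P'$ with $\rho(f-ds)=0$. So the composite of $f-ds$ with $P\to h(Y)$ is a linear combination of classes $[W]$, where $W$ does not dominate $X$. (If $\dim X=0$ there are no such $W$.) Apply Lemma \ref{lcycle} and project back to $P$. We find that $f-ds$ is a sum of composites
\[
h(X)\tw{j}\to h(T)\tw{j+e}\to P,\qquad e\ge1,\quad \dim T=\dim X-e.
\]
The second arrows are good by induction. Hence $f-ds$ is good, and so is $f$.
\end{proof}

\section{On Chow-weight homology of geometric motives}\label{sm}

In \S\ref{sscwh} we recall the definition of Chow-weight homology. In \S\ref{ssind} we combine Lemma \ref{lchange} with Proposition \ref{pdd} and prove Theorem \ref{tmain}. In \S\ref{ssstair} we read off the remaining criteria of \cite[Theorem 3.3.3]{bs}.

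\subsection{The definition and two vanishing properties}\label{sscwh}

We use the following two facts about $\dm$.

\begin{itemize}
\item[(V1)] $\chow$ is a full subcategory of $\dm$, and it is the heart of a bounded weight structure $w$. See \cite[\S6.5]{bon10} for $p=1$ and \cite[Theorem 2.2.1]{bon11} for $p>1$; for general $R$ see also \cite[\S\S1.3, 2.1]{bk18}.
\item[(V2)] The twist $-\tw{1}$ extends to an exact fully faithful endofunctor of $\dm$. This is the cancellation theorem \cite{voe10}.
\end{itemize}
By (V2), if a class $\ca$ of objects of $\dm$ is extension-closed, then so is $\ca\tw{c}$.

\begin{defi}[{\cite[Definition 3.1.1]{bs}}]
For an object $M$ of $\dm$ with weight complex $(M^i)$, a field $K/k$, $i\in\z$ and $j\ge0$, put $\cwh^i_j(M_K)=H^i(\ch_j(M^*_K))$.\footnote{In \cite{bs} the Chow groups are taken over the perfect closure of $K$. This gives the same groups, as $p$ is invertible in $R$; see \cite[Proposition 1.7.2]{ks}.}
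\end{defi}

By Proposition \ref{pw}(3) these are homological functors of $M$, and $\cwh^i_j(M[l]_K)=\cwh^{i+l}_j(M_K)$. For $P\in\chow$ the group $\cwh^i_j(P[l]_K)$ equals $\ch_j(P_K)$ if $i=-l$, and is zero otherwise. Together with (\ref{ebound}), this shows that
\begin{equation}\label{evan}
\cwh^i_j(-_K)\text{ vanishes on }\dm_{w\ge1-i}\text{ and on }\dm\tw{j+1}.
\end{equation}

\subsection{The induction on weights}\label{ssind}

\begin{defi}
A \emph{staircase} is a non-decreasing sequence $(a_i)_{i\in\z}$ in $[0,+\infty]$. Given a staircase, let $\cv$ be the class of all objects $M$ of $\dm$ such that $\cwh^i_j(M_K)=0$ for all $i\in\z$, $0\le j<a_i$ and all function fields $K$. For $l\in\z$ put
\[
\cb_l=\chow\tw{a_{-l}}[l]\subset\dm_{w=l}.
\]
\end{defi}

The sets $\{(i,j):0\le j<a_i\}$ are exactly the staircase sets of \cite[Definition 3.3.1]{bs}.

\begin{theo}\label{tind}
Fix a staircase, and let $M\in\dm_{[m,m']}$ with $m\le m'$. Then $M\in\cv$ if and only if $M\in\cb_m*\dots*\cb_{m'}$.
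\end{theo}
\begin{proof}
By \S\ref{sscwh}, the class $\cv$ is extension-closed and contains every $\cb_l$. This gives the ``if'' part.

Now let $M\in\cv$; we use induction on $m'-m$. Let $d$ be the last differential of a weight complex of $M[-m]\in\dm_{w\ge0}$. The cokernel of $\ch_j(d_K)$ is $\cwh^{-m}_j(M_K)$, so it vanishes for $j<a_{-m}$ and all function fields $K$. Apply Proposition \ref{pdd} with $c=a_{-m}$, then apply Lemma \ref{lchange}, and shift back. We get a distinguished triangle
\[
B\to M\to M'\to B[1],\qquad B\in\cb_m,\quad M'\in\dm_{w\ge m+1}.
\]

If $m'=m$, then $M\to M'$ is zero by orthogonality. So $M$ is a retract of $B$, and $M\in\cb_m$.

Let $m'>m$. Since $a_{-m}\ge a_{-m-1}$, we have $B[1]\in\cb_{m+1}$. Thus both $M$ and $B[1]$ lie in the extension-closed class $\cv\cap\dm_{w\le m'}$, and therefore $M'\in\cv\cap\dm_{[m+1,m']}$. By induction $M'\in\cb_{m+1}*\dots*\cb_{m'}$, and the triangle gives the result.
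\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
In each of the three assertions, the condition on $M$ implies the vanishing by (\ref{evan}). For the converses choose $m<-n\le m'$ with $M\in\dm_{[m,m']}$, and apply Theorem \ref{tind} to the following staircases.

1. Take $a_i=c$ for all $i$. Every $\cb_l$ is contained in the extension-closed class $\dm\tw{c}$, so $M\in\dm\tw{c}$.

2. Take $a_i=c$ for $i>n$, and $a_i=0$ for $i\le n$. Then
\[
M\in(\cb_m*\dots*\cb_{-n-1})*(\cb_{-n}*\dots*\cb_{m'})\subset\dm_{w\le-n-1}\tw{c}*\dm_{w\ge-n}.
\]

3. Take the same staircase with $c=+\infty$. The first bracket is then $\{0\}$.
\end{proof}

\begin{rema}
1. Only (V1) and (V2) were used. So the proof applies without change to the homotopy category $K^b(\chow)$.

2. It matters that the induction starts from the lowest weight, where the vanishing of homology is a surjectivity condition. At the other end of the weight complex it is an injectivity condition, and this gives no splitting. This agrees with the examples in \cite[\S5.4]{bs}, which show that Chow-weight homology does not bound weights from above.
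\end{rema}

\subsection{Other forms of the criterion (including dimensions and test fields)}\label{ssstair}

Let $d_{\le r}\dm$ be the thick subcategory of $\dm$ generated by $d_{\le r}\chow$. The next corollary gives parts 3--6 of \cite[Theorem 3.3.3]{bs}. A Verdier quotient appears in it only because one of the conditions of that theorem is phrased in these terms.

\begin{coro}
Fix a staircase $(a_i)$, and let $M\in\dm_{[m,m']}$ with $m\le m'$.

1. The following conditions are equivalent.
\begin{itemize}
\item[A.] $M\in\cv$.
\item[B.] Whenever $0\le j<a_i$, the image of $M$ in $\dm/\dm\tw{j+1}$ has weights at least $1-i$; that is, it is a retract of the image of an object of $\dm_{w\ge1-i}$.
\item[C.] For every $i$, some choice of $w_{\le-i}M$ lies in $\dm\tw{a_i}$.
\item[D.] $M$ lies in the extension-closure of $\bigcup_{l\in\z}\cb_l$.
\item[D$'$.] $M$ lies in the extension-closure of $\bigcup_{m\le l\le m'}\cb_l$.
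\item[E.] $M$ has a weight complex with $M^i\in\chow\tw{a_i}$ for all $i$.
\end{itemize}

2. If $M\in d_{\le r}\dm$, the conditions remain equivalent when $\dm\tw{a_i}$ and $\chow\tw{a_i}$ are replaced in C--E by $(d_{\le r-a_i}\dm)\tw{a_i}$ and $(d_{\le r-a_i}\chow)\tw{a_i}$.

3. The conditions hold for each member of a family of staircases if and only if they hold for the supremum of the family.
\end{coro}
\begin{proof}
1. Assume A. Theorem \ref{tind} gives a sequence (\ref{efil}) with $\ca_l=\cb_l$. It is a tower of $M$, so D, D$'$ and E hold. For $l\le-i$ we have $a_{-l}\ge a_i$. Hence $F_{-i}\in\dm\tw{a_i}$, which is C.

Each of D, D$'$ and E implies A by \S\ref{sscwh}. Condition C implies B, since $M\to w_{\ge1-i}M$ becomes invertible in the quotient. Finally, by (\ref{evan}) the functor $\cwh^i_j(-_K)$ factors through $\dm/\dm\tw{j+1}$ and kills $\dm_{w\ge1-i}$. So B implies A.

2. The modified conditions are stronger than the original ones, so we only have to deduce them from A. Put $\cb^r_l=(d_{\le r-a_{-l}}\chow)\tw{a_{-l}}[l]$. In the proof of Theorem \ref{tind} we may, by Proposition \ref{pw}(4), take the weight complex with terms in $d_{\le r}\chow$. Then Proposition \ref{pdd} gives $B\in\cb^r_m$, and so $M'$ is again in $d_{\le r}\dm$. As $\cb^r_m$ is closed under retracts, the same induction gives $M\in\cb^r_m*\dots*\cb^r_{m'}$. Now argue as in assertion 1, using (\ref{enest}).

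3. This is clear for condition A.
\end{proof}

Parts 1 and 2 of \cite[Theorem 3.3.3]{bs} concern the fields over which the vanishing is tested. They follow from a standard argument (cf. \cite[Appendix to Lecture 1]{blo}), which we include for completeness.

\begin{pr}\label{pfields}
Fix $M$, $i$ and $j$, and put $G(L)=\cwh^i_j(M_L)$. Then $G(L)=0$ for all fields $L/k$ in each of the following cases.

1. $G$ vanishes on all function fields.

2. $R=\q$, and $G(K)=0$ for one \emph{universal domain} $K\supset k$, that is, for an algebraically closed field of infinite transcendence degree over its prime field.
\end{pr}
\begin{proof}
1. Chow groups, and hence $G$, commute with filtered unions of fields.

2. A bounded weight complex of $M$ is defined over a finitely generated subfield $k_0\subset k$. So $G$ extends to a functor on all extensions of $k_0$, which again commutes with filtered unions. It takes embeddings to injections. Indeed, for a finite extension the push-forward divided by the degree is a left inverse, and an extension $L\subset L(t)$ does not change Chow groups. Every finitely generated extension of $k_0$ embeds into $K$ over $k_0$. Thus $G$ vanishes on these fields, and therefore on all extensions of $k_0$.
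\end{proof}

\section{Applications to arbitrary varieties}\label{sv}

Here we re-prove \cite[Theorem 0.3]{bs}; the preceding sections do not depend on this one. In \S\ref{ssmc} we recall motives with compact support. In \S\ref{ssvar} we prove the theorem.

\subsection{On the motive with compact support}\label{ssmc}

Let $R$ be $\z[1/p]$ or $\q$. Each variety $X$ has a motive with compact support $\hc(X)$ in $\dm$. We need the following standard properties; see \cite[\S\S4.1--4.2]{voe00}, \cite[\S5.3]{kel} and \cite[\S8]{cd}.

\begin{itemize}
\item[(C1)] $\Hom(\lef^{\otimes j},\hc(X))\cong\ch_j(X)$, and $\Hom(P,\hc(X)[i])=0$ for $P\in\chow$ and $i>0$.
\item[(C2)] $\hc(X_1\times X_2)\cong\hc(X_1)\otimes\hc(X_2)$. The tensor product of $\dm$ is exact in each variable and extends that of $\chow$.
\item[(C3)] For a perfect field $L/k$, the base change of Chow motives extends to an exact functor on $\dm$ that sends $\hc(X)$ to $\hc(X_L)$.
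\end{itemize}

\begin{lem}\label{lmc}
$\hc(X)\in\dm_{w\ge0}$, and $\cwh^0_j(\hc(X)_L)\cong\ch_j(X_L)$ for every field $L/k$.
\end{lem}
\begin{proof}
Put $M=\hc(X)$. The first claim follows from (C1), (\ref{ebound}) and Proposition \ref{pw}(1). For the second we may assume that $L$ is perfect, as $p$ is invertible. By (C3) base change takes a finite tower to a tower, so we may assume $L=k$. There are no non-zero morphisms from $\lef^{\otimes j}$ to objects of $\dm_{w\ge1}$. Hence $\Hom(\lef^{\otimes j},M)\cong\Hom(\lef^{\otimes j},w_{\le1}M)$, and by (\ref{elast}) this group is the cokernel of $\ch_j(d)$. Now apply (C1).
\end{proof}

\subsection{On varieties whose lower Chow groups vanish}\label{ssvar}

Let $H$ be one of the following two theories: rational singular cohomology, if $k\subset\mathbb{C}$; or $\q_\ell$-\'etale cohomology over the algebraic closure of $k$, if $\ell\ne p$ and $k$ is the perfect closure of a finitely generated field. We write $W$ for Deligne's weight filtration \cite{del74,del80}. The functors $\gr_q$ are exact, $H^q_c$ of any variety has weights at most $q$, and $H^q$ of a smooth projective variety is pure of weight $q$.

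\begin{theo}
Let $X$ be a variety, $r\ge0$, and let $K\supset k$ be a universal domain.

I. Suppose that $\ch_j(X_K,\q)=0$ for $0\le j<r$. Then the following holds.

1. A single integer $E>0$ annihilates $\ch_j(X_L,\z[1/p])$ for all $0\le j<r$ and all fields $L/k$.

2. There is a smooth projective $T$ such that $\gr_qH^q_c(X)$ embeds into $H^{q-2r}(T)(-r)$ for all $q$. In particular, this Hodge structure or Galois module is $r$-effective.

3. For $R=\q$ we have $\hc(X)\in\chow\tw{r}*\dm_{w\ge1}$.

II. If $(X_1,r_1)$ and $(X_2,r_2)$ satisfy the assumption of part I, then so does $(X_1\times X_2,r_1+r_2)$.
\end{theo}
\begin{proof}
I. By Lemma \ref{lmc} and Proposition \ref{pfields}(2), $\ch_j(X_L,\q)=0$ for all $j<r$ and all $L/k$. Assertion 3 is now immediate from Proposition \ref{pdd} and Lemma \ref{lchange}.

1. Take $R=\z[1/p]$, and let $d:M^{-1}\to M^0$ be the last differential for $M=\hc(X)$. The cokernel of $\ch_j(d_L)$ is $\ch_j(X_L,\z[1/p])$, which is torsion for $j<r$. So Proposition \ref{pdd} applies to $d$ with rational coefficients. It gives a rational $s$ such that $\id_{M^0}-ds$ factors rationally through some $h(T)\tw{r}$. Rational morphism groups of Chow motives are obtained by tensoring with $\q$. Hence there are $E>0$ and a $\z[1/p]$-linear $s'$ such that $E\cdot\id_{M^0}-ds'$ factors through $h(T)\tw{r}$ over $\z[1/p]$. Then $E$ annihilates the cokernel of $\ch_j(d_L)$ for all $j<r$ and all $L$.

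2. This can be done with cycles alone; compare the use of correspondences on singular varieties in \cite{lat15}. Take $R=\q$. Choose a compactification $\bar X$ of $X$ and a surjection $\pi:Y\to\bar X$, with $Y$ smooth and projective of pure dimension $n$. (Use Chow's lemma and alterations, and multiply the components by projective spaces.) Consider
\[
\varphi:H^q_c(X)\to H^q(\bar X)\to H^q(Y).
\]
The kernel of $\varphi$ has weights less than $q$. Indeed, the kernel of the first arrow is a quotient of $H^{q-1}(\bar X\setminus X)$. For the second arrow, extend $\pi$ to a proper hypercovering $Y_\bullet$ by smooth projective varieties. By cohomological descent the kernel is filtered by subquotients of the $H^{q-l}(Y_l)$ with $l\ge1$; cf. \cite[Proposition 8.2.5]{del74}. So it suffices to factor $\varphi$ through some $H^{q-2r}(T)(-r)$, and then to apply $\gr_q$.

Let $\Gamma\in\ch_n(Y\times X)$ be the restriction of the graph of $\pi$. Choose a minimal closed $Z\subset Y$ such that $\Gamma$ comes from a class on $Z\times X$. Suppose that $Z$ has a component of dimension $e>n-r$, with generic point $z$. Since $\ch_{n-e}(X_{k(z)})=0$, the localization sequence allows us to remove a neighbourhood of $z$ from $Z$, contrary to minimality. Thus $\dim Z\le n-r$. Choose $f:T\to Y$ with image $Z$, where $T$ is smooth and projective of pure dimension $n-r$ (or empty). Proper surjections are onto on rational Chow groups, so $\Gamma=(f\times\id)_*\gamma$ for some $\gamma\in\ch_n(T\times X)$.

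Integration over $\gamma$ pairs $H^{2n-q}(T)(n)$ with $H^q_c(X)$. By Poincar\'e duality on $T$, this pairing is a morphism $\gamma^*:H^q_c(X)\to H^{q-2r}(T)(-r)$. The same construction applied to $\Gamma$ gives $\varphi$. By the projection formula $\varphi=f_*\circ\gamma^*$, as required.

II. Take $R=\q$, and let $\mathcal{E}_r$ be the extension-closure of $\chow\tw{r}\cup\bigcup_{l>0}\chow[l]$. By I.3, $\hc(X_1)\in\mathcal{E}_{r_1}$ and $\hc(X_2)\in\mathcal{E}_{r_2}$. By (C2), $\hc(X_1\times X_2)\in\mathcal{E}_{r_1+r_2}$. The functor $\cwh^0_j(-_K)$ vanishes on this class for $j<r_1+r_2$, and Lemma \ref{lmc} finishes the proof.
\end{proof}

\end{document}
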